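\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\ti}{\mathtt{i}}
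\newcommand{\tj}{\mathtt{j}}
\newcommand{\tI}{\mathtt{I}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Cell 2-Representations for $p$-dg Bimodules]{Cell 2-Representations for Projective $p$-dg Bimodules: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugwitz and Miemietz proved that the non-identity cell $2$-representations of the $2$-category of projective bimodules over a strongly finitary $p$-dg category are equivalent to the natural $2$-representation, provided that the differential preserves the radical. We give an elementary proof by writing down an equivalence in the direction opposite to theirs. It needs no completion under quotients, no $2$-categorical Yoneda lemma and no result from finitary $2$-representation theory. The argument also determines exactly for which cells the conclusion holds when the hypothesis on the radical is dropped.
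\end{abstract}

\subjclass[2010]{18D05, 18D20}
\keywords{Cell 2-representation, $p$-dg category, projective bimodule}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Categorification at a prime root of unity, as proposed by Khovanov \cite{Kh} and developed by Qi \cite{Qi}, works with categories in characteristic $p$ that carry a derivation $\del$ with $\del^p=0$. Such \emph{$p$-dg categories} underlie the categorifications of small quantum $\mathfrak{sl}_2$ and its positive half in \cite{EQ,KQ}. Laugwitz and Miemietz \cite{LM1} carried the cell $2$-representations of \cite{MM1} over to this setting.

Their central example is the $2$-category $\cC_\A$ of projective bimodules over a strongly finitary $p$-dg category $\A$. By \cite[Theorem~6.12]{LM1}, if $\del(\rad\A)\subset\rad\A$, then the cell $2$-representation $\bfC_\cL$ of each non-identity left cell $\cL$ is $p$-dg equivalent to the natural $2$-representation $\bfN$. This theorem is what allows them to recognize the categorified simple modules of \cite{EQ} as cell $2$-representations.

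The proof in \cite{LM1} builds on the analogous result without differentials, \cite[Proposition~9]{MM5}, and obtains a morphism $\bfC_\cL\to\bfN$ by evaluating bimodules on a simple module. In general, that module is not an object of $\bfN$. The $2$-representations are therefore completed under $p$-dg quotients, and a $2$-categorical Yoneda lemma is proved and then extended to the completions \cite[Section~2.7, Propositions~4.5 and~4.6]{LM1}. The ideal defining $\bfC_\cL$ is computed separately \cite[Lemma~6.10]{LM1}. It is matched with the kernel of the evaluation by passing to the underlying finitary $2$-category \cite[Proposition~6.7]{LM1} and appealing to \cite{MM5}.

We know of no other proof of the $p$-dg statement, so this is the one with which we compare ours. The closest later work is \cite{LM2}, which treats ordinary differentials and different notions of cell. There, \cite[Corollary~5.4.3]{LM2} classifies the non-acyclic cell $2$-representations for projective dg bimodules.

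\subsection{Summary}

We construct a morphism $\bfN\to\bfC_\cL$ instead. In terms of an algebra $A$ and the primitive idempotent $e$ that determines $\cL$, it is
\[
M\longmapsto M\otimes_\Bbbk eA.
\]
This formula never leaves the semi-free objects, and it commutes with the action by associativity. It is full because the radical of $eAe$ acts by zero in $\bfC_\cL$. It is faithful because $\bfN$ has no non-zero proper ideals. It is dense because twisted complexes lift along fully faithful functors. We only need to know that certain morphisms lie in the ideal defining $\bfC_\cL$, and never have to compute that ideal.

Sections~\ref{s2} and~\ref{s3} recall the definitions and verify the few formal properties that we use. The theorem is proved in Section~\ref{s4}, as Theorem~\ref{main}. The outside inputs are the classical Yoneda lemma, the Krull--Schmidt theorem and basic facts on local algebras. From \cite{LM1} we assume only definitions. Section~\ref{s5}, which is not needed for the proof, adds a converse. For arbitrary strongly finitary $\A$, we have $\bfC_\cL\simeq\bfN$ precisely when the object determining $\cL$ is not contractible. This is a $p$-dg counterpart of the result of \cite{LM2} mentioned above.

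Several ingredients are borrowed, although we prove them all. The ideal $\bfJ$ and the degree argument in the proof of Theorem~\ref{main} appear in \cite[Section~6.3 and Remark~6.11]{LM1}. The trick in Lemma~\ref{simple} is that of \cite[proof of Proposition~6]{MM5}, and is also used in \cite[Lemma~6.10]{LM1}. Lemmas~\ref{filt}(i) and~\ref{tensor} are elementary instances of absolute colimits in enriched categories, cf.\ \cite{St}.

\section{$p$-dg categories}\label{s2}

This section fixes terminology and describes two constructions that every $p$-dg functor preserves.

\subsection{Conventions}

The field $\Bbbk$ is algebraically closed of characteristic $p>0$, and $H=\Bbbk[\del]/(\del^p)$ with $\deg\del=2$. All $H$-modules are graded and finite-dimensional. A {\bf $p$-dg category} $\C$ is a small additive $\Bbbk$-linear category with grading shifts, whose morphism spaces are $H$-modules, such that composition respects degrees and $\del(gf)=\del(g)f+g\del(f)$. The shift $X\langle n\rangle$ comes with an invertible morphism $X\to X\langle n\rangle$ of degree $-n$ killed by $\del$. We write $[\C]$ for the underlying $\Bbbk$-linear category.

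A {\bf $p$-dg functor} is a linear functor that preserves degrees and commutes with $\del$. Morphisms of $p$-dg functors are arbitrary natural transformations, differentiated componentwise. Naturality always refers to all morphisms, whether or not $\del$ kills them.

A {\bf $\Bbbk$-isomorphism} is an isomorphism in $[\C]$. It is a {\bf $p$-dg isomorphism} if it has degree zero and is killed by $\del$, in which case the same holds for its inverse. An object $Y$ is {\bf $\Bbbk$-indecomposable} if $\End(Y)$ is local, so that $\End(Y)=\Bbbk\,\id_Y\oplus\rad\End(Y)$. We use two facts about such an object.
\begin{enumerate}
\item[(L1)] A homogeneous endomorphism of $Y$ of non-zero degree is nilpotent, so it lies in $\rad\End(Y)$. In particular, the radical is a graded subspace.
\item[(L2)] If there is a $\Bbbk$-isomorphism $b\colon Y'\to Y$, then there is a homogeneous one. Indeed, the homogeneous components $b_d$ satisfy $\sum_d b_db^{-1}=\id_Y$, so some $b_db^{-1}$ is invertible.
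\end{enumerate}

\subsection{Twisted complexes and fantastic filtrations}

A {\bf twisted complex} $(\bigoplus_k X_k,\alpha)$ over $\C$ consists of a finite list of objects $X_k$ and a strictly upper triangular matrix of degree two morphisms $\alpha_{kl}\colon X_l\to X_k$, such that $(\del+\alpha)^p=0$ on $\bigoplus_k\Hom(W,X_k)$ for all $W\in\C$. Twisted complexes form a $p$-dg category $\ov\C\supset\C$. A morphism from $(\bigoplus X_k,\alpha)$ to $(\bigoplus X'_k,\beta)$ is any matrix $\gamma$ of morphisms, and its differential is $(\del\gamma_{kl})_{kl}+\beta\gamma-\gamma\alpha$. See \cite{BK} and \cite[Definition~2.4]{LM1}.

A {\bf fantastic filtration} of $M\in\C$ with {\bf factors} $X_1,\dots,X_s$ and {\bf matrix} $\alpha$ is a row $v$ of degree zero morphisms $v_k\colon X_k\to M$, which are the injections of a direct sum decomposition in $[\C]$, such that
\[
\del v=v\alpha\qquad\text{with $\alpha$ strictly upper triangular.}
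\]
In terms of the projections $u_k$, the condition reads $u_k\del(v_l)=0$ for $k\geq l$, so this is the notion of \cite[Section~5.1]{EQ} and \cite[Section~2.4]{LM1}. We simply say \emph{filtration}. A filtration of length one is a $p$-dg isomorphism. In $\ov\C$, the inclusions of the $X_k$ form a filtration of $(\bigoplus X_k,\alpha)$ with matrix $\alpha$.

\begin{lemma}\label{filt}
Let $v$ be a filtration of $M$ with factors $X_k$ and matrix $\alpha$.
\begin{enumerate}[(i)]
\item For a $p$-dg functor $\rG$, the row $\rG v$ is a filtration of $\rG M$ with matrix $\rG\alpha$.
\item The pair $(\bigoplus X_k,\alpha)$ is a twisted complex.
\item Any object having a filtration with the same factors and the same matrix is $p$-dg isomorphic to $M$.
\item If $w^k$ is a filtration of $X_k$ for each $k$, then $(v_1w^1,\dots,v_sw^s)$ is a filtration of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
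Part (i) is clear, and (iv) follows from the Leibniz rule. For (ii), the bijection $\gamma\mapsto v\gamma$ from $\bigoplus_k\Hom(W,X_k)$ to $\Hom(W,M)$ turns $\del+\alpha$ into $\del$. For (iii), let $v'$ be the other filtration and $g$ the degree zero isomorphism with $gv=v'$. Then $\del(g)v=v'\alpha-gv\alpha=0$, so $\del g=0$.
\end{proof}

The category $\C$ is {\bf strongly finitary} if it has finitely many $\Bbbk$-indecomposables up to shift and $p$-dg isomorphism, and each object has a filtration with $\Bbbk$-indecomposable factors. By (iv), each object of $\ov\C$ then has a filtration by $\Bbbk$-indecomposables of $\C$.

\subsection{Tensor products}

Let $M=(\bigoplus X_k,\alpha)\in\ov\C$ and let $V$ be an $H$-module. Choose a homogeneous basis $x_1,\dots,x_d$ of $V$ in weakly decreasing order of degree, so that the matrix $D$ of $\del$ is strictly upper triangular. As in \cite[Section~2.6]{LM1}, set
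\[
M\otimes V=\Big(\bigoplus_{l}\bigoplus_k X_k\langle-\deg x_l\rangle,\ \tI\otimes\alpha+D\otimes\tI\Big),
\]
where $\tI$ stands for identity matrices. This is a twisted complex, since $\del+\tI\otimes\alpha$ and $D\otimes\tI$ commute and have vanishing $p$-th powers.

Let $\iota_{x_l}\colon M\to M\otimes V$ be the inclusion of the $l$-th block, and extend linearly. The map $x\mapsto\iota_x$ preserves degrees and satisfies $\del\iota_x=\iota_{\del x}$. As the $\iota_{x_l}$ are the injections of a direct sum in $[\ov\C]$, we have bijections
\begin{align}
\Hom(W,M)\otimes V&\longrightarrow\Hom(W,M\otimes V),& f\otimes x&\longmapsto\iota_xf,\label{into}\\
\Hom(M\otimes V,W)&\longrightarrow\Hom_\Bbbk(V,\Hom(M,W)),& g&\longmapsto(x\mapsto g\iota_x).\label{outof}
\end{align}
For $f\colon M\to M'$ and a linear map $\varphi\colon V\to V'$, define $f\otimes\varphi$ by $(f\otimes\varphi)\iota_x=\iota_{\varphi(x)}f$. This is functorial, and differentiating gives $\del(f\otimes\varphi)=\del f\otimes\varphi+f\otimes\del\varphi$, where $\del\varphi=\del\circ\varphi-\varphi\circ\del$.

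\begin{lemma}\label{tensor}
For a $p$-dg functor $\rG\colon\ov\C\to\ov\D$, the formula $c_\rG\iota_x=\rG(\iota_x)$ defines a $p$-dg isomorphism $c_\rG\colon\rG M\otimes V\to\rG(M\otimes V)$. It is natural in $M$, $V$ and $\rG$, and $c_{\rG'\rG}=\rG'(c_\rG)c_{\rG'}$.
\end{lemma}

\begin{proof}
The morphism $c_\rG$ has degree zero, and it is invertible because $\rG$ preserves direct sums. By \eqref{outof}, the remaining claims can be tested on the $\iota_x$. For $\tau\colon\rG\to\rK$ and $f,\varphi$ as above, we find
\begin{align*}
\del(c_\rG)\iota_x&=\rG(\iota_{\del x})-c_\rG\iota_{\del x}=0,\\
\rG(f\otimes\varphi)c_\rG\iota_x&=\rG(\iota_{\varphi(x)}f)=c_\rG(\rG f\otimes\varphi)\iota_x,\\
\tau_{M\otimes V}c_\rG\iota_x&=\rK(\iota_x)\tau_M=c_\rK(\tau_M\otimes\id)\iota_x,\\
\rG'(c_\rG)c_{\rG'}\iota_x&=\rG'\rG(\iota_x)=c_{\rG'\rG}\iota_x.\qedhere
\end{align*}
\end{proof}

\section{The $p$-dg $2$-category $\cC_\A$}\label{s3}

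We now introduce the objects in the statement of the theorem. Fix strongly finitary $p$-dg categories $\A_1,\dots,\A_n$ and put $\A=\coprod_i\A_i$. Let $\F(\ti,\tj)$ be the $p$-dg category of all $p$-dg functors $\ov{\A_i}\to\ov{\A_j}$. Its morphism spaces are finite-dimensional, as a natural transformation is determined by its values on finitely many $\Bbbk$-indecomposables.

\subsection{Definition of $\cC_\A$}

For $M\in\ov{\A_j}$ and $Y\in\A_i$, put
\[
M\boxtimes Y:=M\otimes\Hom(Y,-)\ \in\F(\ti,\tj).
\]
Morphisms $f\colon M\to M'$ and $a\colon Y'\to Y$ give a natural transformation $f\boxtimes a\colon M\boxtimes Y\to M'\boxtimes Y'$ with components $f\otimes(-\circ a)$. We have
\begin{equation}\label{rules}
(f'\boxtimes a')(f\boxtimes a)=f'f\boxtimes aa',\qquad \del(f\boxtimes a)=\del f\boxtimes a+f\boxtimes\del a.
\end{equation}
In particular, $-\boxtimes Y$ is a $p$-dg functor.

\begin{lemma}\label{box}
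Let $M,M'\in\ov{\A_j}$ and $Y,Y'\in\A_i$.
\begin{enumerate}[(i)]
\item The map $f\otimes a\mapsto f\boxtimes a$ is a bijection
\[
\Hom(M,M')\otimes\Hom(Y',Y)\longrightarrow\Hom(M\boxtimes Y,M'\boxtimes Y').
\]
\item For each $p$-dg functor $\rG\colon\ov{\A_j}\to\ov{\A_k}$ there is a $p$-dg isomorphism
\[
\eta_{\rG,M}\colon\rG M\boxtimes Y\longrightarrow\rG\circ(M\boxtimes Y),
\]
natural in $\rG$, $M$ and $Y$, with $\eta_{\rG'\rG,M}=\rG'(\eta_{\rG,M})\eta_{\rG',\rG M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{outof}, a natural transformation $\tau\colon M\boxtimes Y\to\rK$ is the same as a natural transformation $\Hom(Y,-)\to\Hom(M,\rK(-))$. By the Yoneda lemma, $\tau\mapsto\tau_Y\iota_{\id_Y}$ is thus a bijection onto $\Hom(M,\rK Y)$. For $\rK=M'\boxtimes Y'$ it sends $f\boxtimes a$ to $\iota_af$, so (i) follows from \eqref{into}. Part (ii) is Lemma~\ref{tensor} for $V=\Hom(Y,W)$, with $W$ running through $\ov{\A_i}$.
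\end{proof}

\begin{definition}[{\cite[Definition~6.3]{LM1}}]
The $2$-category $\cC_\A$ has one object $\ti$ for each $\ov{\A_i}$. Its $1$-morphisms are generated, under composition, direct sums, shifts and $p$-dg isomorphism, by the identity functors $\one_\ti$ and the functors $X\boxtimes Y$ for $\Bbbk$-indecomposable $X,Y\in\A$. Its $2$-morphisms are all natural transformations. The {\bf natural $2$-representation} $\bfN$ is its action on the categories $\bfN(\ti)=\ov{\A_i}$.
\end{definition}

The variants of $\cC_\A$ allowed in \cite{LM1} are covered by Remark~\ref{variants}.

\subsection{Cell combinatorics}

For $\Bbbk$-indecomposable $1$-morphisms, $\rK\geq_L\rF$ means that $\rK$ is a direct summand of some $\rG\rF$ once gradings and differentials are forgotten. The equivalence classes of this preorder are the {\bf left cells}. Their description is standard, cf.\ \cite[Section~5.1]{MM5} and \cite[Remark~6.9]{LM1}. We include the verification.

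\begin{lemma}\label{cells}
Let $Y\in\A$ be $\Bbbk$-indecomposable. Up to $p$-dg isomorphism, the functors $X\boxtimes Y'$, with $X\in\A$ $\Bbbk$-indecomposable and $Y'\in\A$ $\Bbbk$-isomorphic to $Y$, form a left cell $\cL_Y$, which is maximal for $\geq_L$. Each non-identity left cell is of this form.
\end{lemma}

\begin{proof}
The letters $X,X',Y'$ denote $\Bbbk$-indecomposables of $\A$. By Lemma~\ref{box}(i), the algebra $\End(X\boxtimes Y')\cong\End(X)\otimes\End(Y')^\op$ is local. By Lemma~\ref{box}(ii), a composite of such functors is $p$-dg isomorphic to some $M\boxtimes Y'$, which inherits from $M$ a filtration with factors $X\boxtimes Y'$. Hence each $\Bbbk$-indecomposable $1$-morphism is $p$-dg isomorphic to some $X\boxtimes Y'$ or to a shifted identity.

Since $\rG\circ(X\boxtimes Y)\cong\rG X\boxtimes Y$, the Krull--Schmidt theorem shows that each $\rK\geq_LX\boxtimes Y$ is $\Bbbk$-isomorphic to some $X'\boxtimes Y$. Every $X'$ occurs, as one sees by taking $\rG=X'\boxtimes X$. So the $1$-morphisms $\Bbbk$-isomorphic to some $X'\boxtimes Y$ form a maximal left cell.

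This cell contains $X\boxtimes Y'$ if $Y'$ is $\Bbbk$-isomorphic to $Y$. Otherwise it does not, because every composite $X'\boxtimes Y\to X\boxtimes Y'\to X'\boxtimes Y$ then lies in $\End(X')\otimes\rad\End(Y)$. Finally, suppose that it contains $\one_\ti$. Evaluating a $\Bbbk$-isomorphism $\one_\ti\cong X'\boxtimes Y$ shows that $\End(Y)=\Bbbk$ and that all objects of $[\ov{\A_i}]$ are sums of copies of $Y$. Then $\varepsilon_W\iota_x=x$, for $x\in\Hom(Y,W)$, defines a $p$-dg isomorphism $\varepsilon\colon Y\boxtimes Y\to\one_\ti$, so $\one_\ti$ is already on our list.
\end{proof}

\subsection{$p$-dg cell $2$-representations}\label{celldef}

We recall the definitions of \cite[Sections~4.1, 4.2 and~5.2]{LM1}. A {\bf morphism} $\Phi\colon\bfM\to\bfM'$ of $p$-dg $2$-representations consists of $p$-dg functors $\bfM(\tj)\to\bfM'(\tj)$ and $p$-dg isomorphisms $\eta_{\rG,M}\colon\Phi\rG M\to\rG\Phi M$, natural in $\rG$ and $M$, which satisfy the equation in Lemma~\ref{box}(ii). It is a {\bf $p$-dg equivalence} if these functors are fully faithful and {\bf $p$-dg dense}, that is, surjective on objects up to $p$-dg isomorphism.

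The direction of an equivalence is immaterial, for the usual reason. Choose objects $\Psi C$ and $p$-dg isomorphisms $\epsilon_C\colon\Phi\Psi C\to C$. The preimages under $\Phi$ of $\epsilon_{C'}^{-1}g\epsilon_C$, for $g\colon C\to C'$, and of $\eta_{\rG,\Psi C}^{-1}\rG(\epsilon_C)^{-1}\epsilon_{\rG C}$ make $\Psi$ a quasi-inverse morphism.

An {\bf ideal} of $\bfM$ is a family of ideals in the categories $[\bfM(\tj)]$ that is preserved by all $1$-morphisms. It is a {\bf $p$-dg ideal} if it is graded and $\del$-stable.

Let $\cL=\cL_Y$ with $Y\in\A_i$. The $2$-category $\cC_\A$ acts on the categories $\ov{\F(\ti,\tj)}$ by entrywise composition. The subrepresentation $\bfR_\cL$ is given by the twisted complexes built from $1$-morphisms $\rK\geq_L\cL$, that is, from members of $\cL$. It is convenient to close $\bfR_\cL(\tj)$ under $p$-dg isomorphism in $\ov{\F(\ti,\tj)}$. This changes neither the lattice of ideals nor, up to $p$-dg equivalence, the quotients. By Lemma~\ref{filt}, we then have
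\[
\bfR_\cL(\tj)=\big\{\,C\in\ov{\F(\ti,\tj)}\ \big|\ C\text{ has a filtration with factors in }\cL\,\big\},
\]
a full subcategory. It contains $M\boxtimes Y'$ for all $M\in\ov{\A_j}$ and all $Y'$ that are $\Bbbk$-isomorphic to $Y$, by Lemma~\ref{filt}(i). Lemmas~\ref{box}(ii) and~\ref{filt}(i),~(iv) thus confirm that $\bfR_\cL$ is stable under the action.

Say that an ideal of $\bfR_\cL$ {\bf avoids} $\cL$ if it contains no $\id_\rF$ with $\rF\in\cL$. Since each $\End(\rF)$ is local, any sum of such ideals avoids $\cL$. So there is a largest $p$-dg ideal $\bfI_\cL$ avoiding $\cL$. The {\bf $p$-dg cell $2$-representation} is $\bfC_\cL=\bfR_\cL/\bfI_\cL$.

\section{The natural $2$-representation as a cell $2$-representation}\label{s4}

The proof of the theorem uses one property of $\bfN$.

\begin{lemma}\label{simple}
A non-zero ideal of $\bfN$ contains all morphisms.
\end{lemma}

\begin{proof}
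Let $f\colon M\to M'$ be a non-zero morphism in the ideal. Choose a $\Bbbk$-indecomposable $Z\in\A$ and $x\colon Z\to M$ with $fx\neq0$, and a linear form $\xi$ on $\Hom(Z,M')$ with $\xi(fx)=1$. For each $\Bbbk$-indecomposable $X\in\A$, the composite
\[
X\xrightarrow{\ \iota_x\ }X\otimes\Hom(Z,M)\xrightarrow{\ (X\boxtimes Z)(f)\ }X\otimes\Hom(Z,M')\xrightarrow{\ \id\otimes\xi\ }X
\]
lies in the ideal and equals $\id_X$. Every object of $[\ov{\A_j}]$ is a direct sum of such $X$.
\end{proof}

\begin{theorem}\label{main}
Let $Y\in\A$ be $\Bbbk$-indecomposable, $E=\End(Y)$ and $\cL=\cL_Y$. If $\del(\rad E)\subset\rad E$, then
\[
\Phi\colon\bfN\longrightarrow\bfC_\cL,\qquad M\longmapsto M\boxtimes Y,\qquad f\longmapsto f\boxtimes\id_Y,
\]
is a $p$-dg equivalence. In particular, if $\del(\rad\A)\subset\rad\A$, then $\bfC_\cL$ and $\bfN$ are $p$-dg equivalent for every non-identity left cell $\cL$.
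\end{theorem}

\begin{proof}
By Lemma~\ref{box}(ii), $\Phi$ is a morphism of $p$-dg $2$-representations. We first claim that
\begin{equation}\label{kill}
f\boxtimes r\in\bfI_\cL\qquad\text{for all morphisms $f$ of $\bfN$ and all }r\in\rad E.
\end{equation}
Let $\bfJ(\tj)$ be the ideal that these morphisms generate in the category $\bfR_\cL(\tj)$. By naturality of $\eta$, we have $\rG(f\boxtimes r)=\eta\,(\rG f\boxtimes r)\,\eta^{-1}$, so $\bfJ$ is an ideal of $\bfR_\cL$. By Lemma~\ref{box}(i) and \eqref{rules}, it meets $\End(X\boxtimes Y)$ in $\End(X)\otimes\rad E$. As each member of $\cL$ is $\Bbbk$-isomorphic to some $X\boxtimes Y$, the ideal $\bfJ$ avoids $\cL$. It is graded by (L1), and $\del$-stable by \eqref{rules} and the hypothesis. Thus $\bfJ\subset\bfI_\cL$, as claimed.

\emph{$\Phi$ is full.} Since $E=\Bbbk\,\id_Y\oplus\rad E$, this follows from Lemma~\ref{box}(i) and \eqref{kill}.

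\emph{$\Phi$ is faithful.} Its kernel is an ideal of $\bfN$, and does not contain $\id_Y$ because $Y\boxtimes Y\in\cL$. By Lemma~\ref{simple}, the kernel is zero.

\emph{$\Phi$ is $p$-dg dense.} First consider $X\boxtimes Y'\in\cL$. By (L2), there is a homogeneous isomorphism $b\colon Y'\to Y$. The element $r=\del(b)b^{-1}\in E$ has degree two, so $r\in\rad E$ by (L1). The homogeneous isomorphism $\id_X\boxtimes b\colon\Phi X\to X\boxtimes Y'$ therefore satisfies
\[
\del(\id_X\boxtimes b)=(\id_X\boxtimes b)(\id_X\boxtimes r)=0\qquad\text{in }\bfC_\cL.
\]
So, in $\bfC_\cL$, the object $X\boxtimes Y'$ is $p$-dg isomorphic to the image of a shift of $X$.

Consequently, each object $C$ of $\bfC_\cL(\tj)$ has a filtration in $\bfC_\cL(\tj)$ with factors $\Phi X_1,\dots,\Phi X_s$, where $X_k\in\A_j$. As $\Phi$ is fully faithful, the matrix of this filtration is $\Phi\alpha$ for a strictly upper triangular matrix $\alpha$ of degree two. Lemma~\ref{filt}(ii) gives $(\del+\Phi\alpha)^p=0$, whence $(\del+\alpha)^p=0$ by faithfulness. So $M=(\bigoplus X_k,\alpha)$ is an object of $\ov{\A_j}$, and $\Phi M$ is $p$-dg isomorphic to $C$ by Lemma~\ref{filt}(i) and~(iii).

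The last assertion follows from Lemma~\ref{cells}, since $(\rad\A)(Y,Y)=\rad E$.
\end{proof}

\begin{remark}\label{variants}
In \cite[Section~6.2]{LM1}, one may also shrink the algebras $\End(\one_\ti)$, add generators $X\boxtimes Y$ with $X,Y$ decomposable, or add the functors given by twisted complexes of these, which yields $\cC_\A^+$. The theorem holds in all these cases with the same proof. Shrinking $\End(\one_\ti)$ removes no $2$-morphism that we used. Each added functor has a filtration by our generators, so no new $\Bbbk$-indecomposables arise. This follows from Lemma~\ref{filt}, once one notes that the projections of a filtration of $Y$ satisfy $\del u=-\alpha u$, so that the $\id_X\boxtimes u_k$, in reverse order, filter $X\boxtimes Y$. Finally, the compatibility of $\Phi$ and $\bfJ$ with the action comes from Lemma~\ref{box}(ii), which holds for all $p$-dg functors.
\end{remark}

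\section{The condition on the radical}\label{s5}

We finish by showing that the hypothesis on $E$ in Theorem~\ref{main} cannot be weakened. An object $Y$ is {\bf contractible} if $\id_Y\in\del^{p-1}\End(Y)$, that is, if $Y$ vanishes in the stable category.

\begin{proposition}\label{converse}
Let $Y\in\A$ be $\Bbbk$-indecomposable, $E=\End(Y)$ and $\cL=\cL_Y$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\del(\rad E)\subset\rad E$.
\item $\bfC_\cL$ is $p$-dg equivalent to $\bfN$.
\item $\bfI_\cL$ contains every ideal of $\bfR_\cL$ that avoids $\cL$, whether $p$-dg or not.
\item $Y$ is not contractible.
\end{enumerate}
\end{proposition}

Condition (c) says that forming the cell $2$-representation commutes with forgetting the grading and the differential.

\begin{proof}
Theorem~\ref{main} shows that (a) implies (b). Assume (b), and let $\bfK$ be an ideal avoiding $\cL$. Then $\bfK+\bfI_\cL$ avoids $\cL$, so its image in $\bfC_\cL$ is a proper ideal. This image is zero by Lemma~\ref{simple}, which gives (c).

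Assume (c). The hypothesis of Theorem~\ref{main} was not used in showing that $\bfJ$ is an ideal avoiding $\cL$, so $\bfJ\subset\bfI_\cL$. For $r\in\rad E$, it follows that $\id_Y\boxtimes\del r=\del(\id_Y\boxtimes r)$ lies in $\bfI_\cL$. Hence $\del r$ is not invertible, and (a) holds.

It remains to compare (a) and (d). If $Y$ is contractible, then $\id_Y=\del r$ for some $r$ of degree $-2$, and (a) fails by (L1). Conversely, let $\chi\colon E\to\Bbbk$ be the algebra map with kernel $\rad E$, and suppose that $\chi(r)=0\neq\chi(\del r)$. We adapt the familiar computation for $\del r=1$, cf.\ \cite{KQ}. Expand $w=\del^{p-1}(r^{p-1})$ by the Leibniz rule. The map $\chi$ kills each term with an undifferentiated factor $r$, so
\[
\chi(w)=(p-1)!\,\chi(\del r)^{p-1}\neq0.
\]
Thus $w$ is invertible. Since $\del w=0$, we obtain $\id_Y=\del^{p-1}(w^{-1}r^{p-1})$.
\end{proof}

\begin{example}
If $E$ vanishes in degree $-2$, then $\del E$ vanishes in degree zero, and (a) holds by (L1). This covers the non-negatively graded algebras to which the $\mathfrak{sl}_2$-categorification is reduced in \cite[Section~7]{LM1}. On the other hand, all four conditions fail for $E=\Bbbk[t]/(t^p)$ with $\del t=1$. For $p=3$, the failure of (c) is \cite[Example~5.6]{LM1}.
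\end{example}

\end{document}
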